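\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Repair}{\textnormal{\textsc{Repair}}}
\newcommand{\Windows}{\textnormal{\textsc{Windows}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}

\title{Weighted Hitting Set for Axis-Parallel Segments Below $e/(e-1)$}
\author{Claude}
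\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given weighted points and axis-parallel segments in the plane, we seek a lightest set of
points that meets every segment. Raman, Sarkar and Yadav (APPROX 2026) rounded the natural
LP within a factor of $1+2/e\approx1.736$, and within $e/(e-1)\approx1.582$ for unit weights.

We give a randomized $1.58$-approximation for arbitrary weights, which improves both
bounds. A coupling with a Poisson process first shows that their algorithm has ratio
$e/(e-1)$ for all weights, and that it does better on points of large LP value. We combine
it with a new rounding, which lays randomly shifted windows on every line and hits them by
a bipartite edge cover. This rounding does well on points of small LP value: if all values
are at most $\eta$, the loss is a factor of $1+O(\eta^{1/4})$. In particular, the
integrality gap is strictly smaller than $e/(e-1)$. For horizontal segments and vertical
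lines, the same method lowers the ratio from $1+1/e\approx1.368$ to $1.361$.
\end{abstract}

\section{Introduction}
A \emph{hitting set} of a finite set system is a set of elements that meets every set of
the system. Finding one of minimum weight is equivalent to Set Cover, so constant
approximation factors can be expected only for systems with additional structure. We
consider the system defined by points and axis-parallel segments in the plane.

\begin{tcolorbox}[colback=black!2!white, colframe=black!70!white,
title=\textbf{Weighted Hitting Set for Axis-Parallel Segments}]
\textbf{Input:} A finite set $P\subset\R^2$, weights $w\colon P\to\R_{\ge0}$, and a finite
family $\cS=\cH\cup\cV$ of horizontal and vertical segments, each containing a point of $P$.

\vspace{1mm}
\noindent\textbf{Goal:} Among the sets $Q\subseteq P$ that meet all segments of $\cS$,
find one of least total weight.
\end{tcolorbox}

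Segments of one orientation can be hit optimally in polynomial time, and treating the two
orientations separately gives a $2$-approximation. Elbassioni and Ray~\cite{ER} asked
whether the natural LP has integrality gap below $2$. Raman, Sarkar and Yadav~\cite{RSY}
showed that it does. Their algorithm rounds the LP on every horizontal line and then
repairs the vertical segments that were missed. They proved a ratio of $1+2/e$ for general
weights and $e/(e-1)$ for unit weights. They also showed that the latter bound is tight for
their algorithm, and that the integrality gap is at least $5/4$.

This leaves two questions. Can $e/(e-1)$ be attained with weights? And is $e/(e-1)$ the
integrality gap, as it is for a related stabbing problem~\cite{KS}? We show that the answer
to the first question is yes, and the answer to the second is no.

\subsection{Our Contributions}
Table~\ref{table:results} compares our bounds with the best earlier ones that we know. All
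algorithms run in polynomial time, and all guarantees bound the expected weight of the
output against the natural LP.

\begin{table}[h!]
\centering
\begin{tabular}{|l|l|l|}
\hline\hline
Problem & Approx.\ Factor & Previous bound~\cite{RSY}\\
\hline\hline
Weighted, axis-parallel & $1.58$ (Thm.~\ref{thm:main}) & $1+2/e=1.7357\ldots$\\
Unweighted, axis-parallel & $1.58$ (Thm.~\ref{thm:main}) & $e/(e-1)=1.5819\ldots$\\
Weighted, LP values at most $\eta$ & $1+3\eta^{1/4}$ (Thm.~\ref{thm:small}) & $1+2/e$\\
Weighted, hor.\ segments and vert.\ lines & $1.361$ (Thm.~\ref{thm:line}) & $1+1/e=1.3678\ldots$\\
\hline\hline
\end{tabular}
\caption{New and previous approximation factors.}
\label{table:results}
\end{table}

\begin{restatable}[Weighted]{theorem}{MainResult}
\label{thm:main}
There is a randomized $1.58$-approximation algorithm for the weighted Hitting Set problem
with axis-parallel segments. The integrality gap of the natural LP is at most
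$1.58<e/(e-1)$.
\end{restatable}

The algorithm returns the lighter of two roundings. The first is the one from~\cite{RSY},
for which we find the exact worst-case ratio.

\begin{restatable}[Rounding and repair]{theorem}{RepairResult}
\label{thm:repair}
Given a feasible LP solution $x$, the algorithm of Raman, Sarkar and Yadav returns a
hitting set of expected weight at most
\[
\frac{e}{e-1}\sum_{p\in P}w(p)x_p-\frac{1}{2(e-1)}\sum_{p\in P}w(p)x_p^2 .
\]
\end{restatable}

The leading constant is best possible for that algorithm, by the examples
in~\cite[Appendix~B]{RSY}. In those examples every LP value is $1/k$, with $k\to\infty$.
Our second rounding shows that such solutions can be rounded almost without loss.

\begin{restatable}[Small LP values]{theorem}{SmallResult}
\label{thm:small}
Let $\eta>0$, and let $x$ be a feasible LP solution with $x_p\le\eta$ for all $p\in P$.
There is a randomized algorithm that returns a hitting set of expected weight at most
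$(1+3\eta^{1/4})\sum_{p\in P}w(p)x_p$.
\end{restatable}

A general solution has both small and large values, and a point of large value can disturb
the rounding of its neighbors. The main step towards Theorem~\ref{thm:main} is to charge
this disturbance to the point that causes it, at a cost proportional to $w(p)x_p^2$. The
negative term in Theorem~\ref{thm:repair} then pays for the charge. The same plan applies
when the vertical objects are lines.

\begin{restatable}[Lines and Segments]{theorem}{LineResult}
\label{thm:line}
There is a randomized $1.361$-approximation algorithm for the weighted Hitting Set problem
with horizontal segments and vertical lines.
\end{restatable}

Most of the numerical gain in Theorem~\ref{thm:main} comes from Theorem~\ref{thm:repair}.
The further gain is only about $0.002$, but it rules out $e/(e-1)$ as the integrality gap,
with or without weights. We do not determine the exact gap.

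\subsection{Related Work}
\smallskip\noindent
{\bf Segments:} Fekete et al.~\cite{Fekete} proved that hitting axis-parallel segments is
APX-hard, and gave a $5/3$-approximation for the unweighted problem with horizontal
segments and vertical lines. The closest work to ours is~\cite{RSY}. Its unweighted
analysis repairs a run of unselected points of LP mass $L$ with $\lfloor L\rfloor$ points,
which leads to the series $\sum_{j\ge1}e^{-j}$. Our proof of Theorem~\ref{thm:repair}
builds on that idea. It adds a stationary placement of the repair points, which bounds the
probability of using each individual point.

\smallskip\noindent
{\bf Stabbing by lines:} For stabbing horizontal segments by horizontal and vertical lines,
Kovaleva and Spieksma~\cite{KS} showed that the integrality gap is exactly $e/(e-1)$.
Elbassioni, Gajjala and Ray~\cite{EGR} recently gave a matching hardness result.
Elbassioni and Ray~\cite{ER} obtained factors below $2$ for stabbing axis-parallel segments
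and unit squares by lines.

\smallskip\noindent
{\bf Points as edges:} Hitting lines of two orientations is a bipartite Edge Cover problem
(see~\cite{RSY}). Aloupis et al.~\cite{Strips} color points with respect to axis-parallel
strips by grouping consecutive points along each axis and viewing every point as an edge
between its two groups. We use the same view. Our groups are short, randomly shifted
windows that cover only a part of each line.

\paragraph{Organization.}
Sections~\ref{sec:repair} and~\ref{sec:windows} describe the two roundings and prove
Theorems~\ref{thm:repair} and~\ref{thm:small}. Section~\ref{sec:weighted} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:lines} treats vertical lines.
Section~\ref{sec:conclusion} lists what remains open.

\section{LP-rounding Algorithms}
\label{sec:rounding}
We round the linear program
\[
\begin{aligned}
\min\quad & \sum_{p\in P}w(p)x_p\\
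\text{s.t.}\quad & \sum_{p\in P\cap s}x_p\ge1 && \forall s\in\cS,\\
& 0\le x_p\le1 && \forall p\in P.
\end{aligned}
\]
Fix a feasible solution $x$, discard the points with $x_p=0$, and put
\[
\LP:=\sum_{p\in P}w(p)x_p,\qquad \Lambda:=\sum_{p\in P}w(p)x_p^2 .
\]
In Theorems~\ref{thm:main} and~\ref{thm:line} we take $x$ optimal, so that $\LP\le\OPT$.
We write $t^+=\max\{t,0\}$, and $|A|$ for the length of a set $A\subseteq\R$.

A \emph{row} is a horizontal line through a point of $P$, and a \emph{column} is a vertical
one. On a row or column $\ell$, assign to the points $p\in P\cap\ell$, in their order along
$\ell$, consecutive intervals $I_p^\ell$ of the form $[c,c+x_p)$, starting at $0$. These
partition an interval $[0,M_\ell)$. We use two facts throughout.
\begin{itemize}
\item[(F1)] For a segment $s\in\cS$ on $\ell$, the intervals of the points of $s$ form a
half-open interval $I(s)$ of length at least $1$.
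\item[(F2)] Distinct points of a row lie in distinct columns, and distinct points of a
column lie in distinct rows.
\end{itemize}
Both algorithms draw one uniform real shift per line. Only its position among polynomially
many breakpoints matters, so this is a finite random choice.

\subsection{Rounding and Repair}
\label{sec:repair}

\noindent{\bf Algorithm \Repair{} (from~\cite{RSY}):}
In Phase~I, each row $h$ independently draws a uniform $U_h\in[0,1)$ and selects the points
$p$ for which $I_p^h$ meets $U_h+\Z$. In Phase~II, each column adds a minimum-weight set of
points that hits its remaining vertical segments.

\medskip
Phase~II is an interval hitting problem, which dynamic programming solves exactly.
Phase~I hits all horizontal segments by (F1). It selects $p$ with probability $x_p$, so its
expected cost is $\LP$. By (F2), the selections within one column are independent.

\begin{lemma}
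\label{lem:poisson}
The expected cost of Phase~II on a column $v$ is at most
\[
\sum_{p\in P\cap v}w(p)\,\frac{(1-x_p)(e^{x_p}-1)}{e-1}.
\]
\end{lemma}

\begin{proof}
The cost is a function of the set $T$ of points of $v$ selected in Phase~I. We may
therefore generate $T$ in any way that gives the correct distribution. Write $I_p=I_p^v$.
Let $\Pi$ be a Poisson process of rate $1$ on all of $\R$. Independently of $\Pi$ and of
each other, mark the points $p\in P\cap v$ with probabilities
$1-(1-x_p)e^{x_p}\in[0,1]$. Put $p$ in $T$ if it is marked or if
$\Pi\cap I_p\neq\emptyset$. These events are independent for different points, and
\[
\Prb[p\notin T]=(1-x_p)e^{x_p}\cdot e^{-x_p}=1-x_p,
\]
as required.

Now fill the gaps of $\Pi$ in steps of length $1$. That is, let
\[
\Gamma:=\{t+j:\ t\in\Pi,\ j\in\{1,2,\dots\},\ \Pi\cap(t,t+j)=\emptyset\},
\qquad
T':=\{p\notin T:\ \Gamma\cap I_p\neq\emptyset\}.
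\]
Almost surely $\Pi\cup\Gamma$ is discrete and unbounded in both directions, and its
consecutive elements are at distance at most $1$. By (F1), it meets $I(s)$ for every
vertical segment $s$ on $v$. Thus $T\cup T'$ hits these segments, and Phase~II costs at
most the weight of $T'$.

Fix $p$ and write $I_p=[c,c+x_p)$. Let $c-L$ be the last element of $\Pi$ below $c$. Then
$L$ is exponential with mean $1$, and it is independent of the event $p\notin T$. Suppose
that $p\in T'$, and let $t+j\in\Gamma\cap I_p$ be as in the definition of $\Gamma$. Since
$\Pi\cap I_p=\emptyset$, we have $t<c$. Since $\Pi\cap(t,t+j)=\emptyset$, we have $t=c-L$.
Hence $L\in(j-x_p,j]$, and
\[
\Prb[p\in T']\le(1-x_p)\sum_{j\ge1}\bigl(e^{-(j-x_p)}-e^{-j}\bigr)
=\frac{(1-x_p)(e^{x_p}-1)}{e-1}.\qedhere
\]
\end{proof}

\RepairResult*
\begin{proof}
For $t\ge0$ we have
$(1-t)(e^t-1)=t-\sum_{j\ge2}\frac{j-1}{j!}t^j\le t-t^2/2$.
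Adding the cost of Phase~I to the bounds of Lemma~\ref{lem:poisson} for all columns gives
\[
\E[\cost(\Repair)]\le\LP+\frac{\LP-\Lambda/2}{e-1}
=\frac{e}{e-1}\LP-\frac{\Lambda}{2(e-1)}.\qedhere
\]
\end{proof}

\subsection{Rounding with Windows}
\label{sec:windows}
The second algorithm replaces the overlapping segments on each line by disjoint
constraints. The new instance can then be solved exactly for both orientations at once.
Fix $\delta\in(0,1/2)$. Call a point \emph{heavy} if $x_p>1-2\delta$, and \emph{light}
otherwise.

\medskip\noindent{\bf Algorithm $\Windows(\delta)$:}
Each row and each column $\ell$ independently draws a uniform shift
$\theta_\ell\in[0,1-\delta)$. The \emph{windows} of $\ell$ are the intervals
\[
\bigl[\theta_\ell+j(1-\delta),\ \theta_\ell+j(1-\delta)+\delta\bigr),\qquad j\in\Z.
\]
A point $p\in P\cap\ell$ \emph{meets} a window $W$ of $\ell$ if
$I_p^\ell\cap W\neq\emptyset$. Let $P(W)$ be the set of light points that meet $W$. The
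window is \emph{active} if it lies in $[0,M_\ell)$ and no heavy point meets it. Output all
heavy points, together with a minimum-weight set of light points that intersects $P(W)$ for
every active window $W$.

\medskip
A \emph{fractional cover} is a vector $y\ge0$, indexed by the light points, such that
$\sum_{p\in P(W)}y_p\ge1$ for every active window $W$.

\begin{lemma}
\label{lem:cover}
The algorithm runs in polynomial time and returns a hitting set. For every fractional cover
$y$, the light points in the output have weight at most $\sum_p w(p)y_p$.
\end{lemma}

\begin{proof}
Let $s\in\cS$ lie on $\ell$. By (F1), $I(s)$ contains an interval $[c,c+1)$. Some window
$W$ of $\ell$ starts in $[c,c+1-\delta)$, so $W\subseteq I(s)$, and all points that meet
$W$ lie on $s$. Either a heavy point meets $W$ or $W$ is active. In both cases the output
hits $s$.

A line $\ell$ has at most $2M_\ell+1$ active windows. Consecutive windows are separated by
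a gap of length $1-2\delta$, so a light point meets at most one window of its row and at
most one window of its column. The constraint matrix for fractional covers is thus a
submatrix of the incidence matrix of a bipartite graph. Such a matrix is totally
unimodular~\cite{Schrijver}. Hence an integral cover of minimum weight among all fractional
covers exists, and it can be found in polynomial time.
\end{proof}

It remains to exhibit a cheap fractional cover; the algorithm does not need to know it.
Let $\Omega_\ell$ be the union of the windows of $\ell$. For a light point $p$ on $\ell$,
define
\[
\omega_p^\ell:=\frac{|I_p^\ell\cap\Omega_\ell|}{\delta},
\qquad
z_p^\ell:=\frac{1-\delta}{x_p}\,\omega_p^\ell .
\]
Both depend only on $\theta_\ell$. Every real number lies in $\Omega_\ell$ with probability
$\delta/(1-\delta)$. Therefore
\begin{equation}
\label{eq:moments}
\E[\omega_p^\ell]=\frac{x_p}{1-\delta},\qquad
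\omega_p^\ell\le\frac{x_p}{\delta},\qquad
\E[z_p^\ell]=1,\qquad
\E[(z_p^\ell)^2]\le\frac{1-\delta}{\delta},
\end{equation}
where the last bound uses $0\le z_p^\ell\le(1-\delta)/\delta$. If $p$ has row $h$ and
column $v$, put
\[
a_p:=\omega_p^h z_p^v=\omega_p^v z_p^h .
\]
Then $\E[a_p]=x_p/(1-\delta)$, and $a_p=0$ unless $p$ meets a window on both of its lines.
So the vector $a$ moves the LP mass to points that serve two windows at once.

When a window $W$ of a line $\ell$ is under discussion, we write $\E_\ell$ for expectation
conditioned on $\theta_\ell$. For $p\in P(W)$ we abbreviate $\omega_p=\omega_p^\ell$ and
$z_p=z_p^{\ell'}$, where $\ell'$ is the \emph{other} line through $p$. Thus
$a_p=\omega_pz_p$. Given $\theta_\ell$, the $\omega_p$ are constants, and the $z_p$ are
independent by (F2). The variable
\[
\xi_W:=\sum_{p\in P(W)}\omega_p(z_p-1)
\]
therefore satisfies
\begin{equation}
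\label{eq:variance}
\E_\ell[\xi_W]=0,\qquad
\E_\ell[\xi_W^2]\le\frac{1-2\delta}{\delta}\sum_{p\in P(W)}\omega_p^2 .
\end{equation}
If $W$ is active, then the intervals of the points in $P(W)$ cover it, and so
\begin{equation}
\label{eq:active}
\sum_{p\in P(W)}\omega_p=1,\qquad \sum_{p\in P(W)}a_p=1+\xi_W .
\end{equation}

\SmallResult*
\begin{proof}
If $\eta>1/81$, the claimed factor exceeds $2$ and Theorem~\ref{thm:repair} applies.
Otherwise run $\Windows(\delta)$ with $\delta=\eta^{1/4}\le1/3$. All points are light.
Start with $y=a$. For every active window $W$ and every $p\in P(W)$, add
$\omega_p(-\xi_W)^+$ to $y_p$. By \eqref{eq:active}, the result is a fractional cover.

For an active window, $\sum_p\omega_p^2\le\eta/\delta$, so \eqref{eq:variance} gives
$\E_\ell[\xi_W^2]\le\eta/\delta^2=\delta^2$. Since $\xi_W$ has mean zero,
$\E_\ell[(-\xi_W)^+]=\frac12\E_\ell|\xi_W|\le\delta/2$. A point receives at most one
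addition from each of its two lines. Hence
\[
\E[y_p]\le\frac{x_p}{1-\delta}\Bigl(1+2\cdot\frac\delta2\Bigr)\le(1+3\delta)x_p,
\]
and Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\subsection{Weighted Hitting Set}
\label{sec:weighted}
We now analyze the window algorithm for an arbitrary LP solution.

\begin{lemma}
\label{lem:windows}
$\E[\cost(\Windows(1/5))]\le\frac{45}{32}\LP+25\Lambda$.
\end{lemma}

Throughout this subsection $\delta=1/5$, so $\E[(z_p^\ell)^2]\le4$ and
$\Var(z_p^\ell)\le3$. By \eqref{eq:active}, an active window would be covered exactly if
the values $a_p$ of its points were multiplied by $1/(1+\xi_W)$. We let it request a linear
approximation to this factor, namely the tangent at $\xi_W=1/3$, with the slope damped when
the variance is large. Each point grants the larger of its two requests. Any remaining
deficit is then distributed within the window.

Formally, for every window $W$, active or not, define
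\[
u_W:=\Bigl(3\sum_{p\in P(W)}\omega_p^2\Bigr)^{1/2},\qquad
\lambda_W:=\min\Bigl\{1,\frac{5}{12u_W}\Bigr\},\qquad
\rho_W:=\frac9{16}\lambda_Wu_W,
\]
with $\lambda_W=1$ if $u_W=0$. These numbers depend only on the shift of the line $\ell$ of
$W$. The \emph{request} of $W$ is
\[
Y_W:=\frac{15}{16}-\frac9{16}\lambda_W\xi_W .
\]
From \eqref{eq:variance} we get
\begin{equation}
\label{eq:request}
\E_\ell[\xi_W^2]\le u_W^2,\qquad
\E_\ell[Y_W]=\frac{15}{16},\qquad
\E_\ell\Bigl[\Bigl(Y_W-\frac{15}{16}\Bigr)^2\Bigr]\le\rho_W^2\le\Bigl(\frac{15}{64}\Bigr)^2 .
\end{equation}
If a light point $p$ meets a window $W$ of its row and a window $W'$ of its column, let
\[
\bar y_p:=a_p\max\{Y_W^+,Y_{W'}^+\}.
\]
Otherwise let $\bar y_p:=0$; in this case $a_p=0$ as well. The vector $\bar y$ gives an
active window $W$ mass at least $(1+\xi_W)Y_W^+$. Its deficit is therefore at most
\[
R_W:=\bigl(1-(1+\xi_W)Y_W^+\bigr)^+ .
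\]

The first step is to split $\bar y_p$ between the two windows of $p$. For every window $W$
and $p\in P(W)$, define the \emph{charge}
\[
c_{W,p}:=a_p\Bigl(\frac{Y_W^+}{2}+\frac1{32}+\rho_W^2+\frac9{32}(1-\lambda_W)a_p\Bigr).
\]

\begin{lemma}
\label{lem:split}
Let $p$ be a light point with row $h$ and column $v$. Fix shifts $\theta_h,\theta_v$ for
which $p$ meets a window $W$ of $h$ and a window $W'$ of $v$. Then
\[
\E[\bar y_p\mid\theta_h,\theta_v]\le\E[c_{W,p}+c_{W',p}\mid\theta_h,\theta_v].
\]
\end{lemma}

\begin{proof}
We drop the subscript $W$ and use primes for the quantities of $W'$. The numbers
$a_p,\lambda,\lambda',\rho,\rho'$ are fixed by the conditioning. Put
\[
G:=\frac9{16}\bigl(\lambda(\xi-a_p)-\lambda'(\xi'-a_p)\bigr),
\qquad\text{so that}\qquad
Y'-Y=G+\frac9{16}(\lambda-\lambda')a_p .
\]
We have $|G|/2\le\frac1{16}+G^2$ and $|\lambda-\lambda'|\le(1-\lambda)+(1-\lambda')$. Hence
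\begin{align*}
\max\{Y^+,(Y')^+\}
&\le\frac{Y^++(Y')^+}{2}+\frac{|Y-Y'|}{2}\\
&\le\frac{Y^++(Y')^+}{2}+\frac1{16}+G^2
+\frac9{32}\bigl((1-\lambda)+(1-\lambda')\bigr)a_p .
\end{align*}
After multiplying by $a_p$, it suffices to show that
$\E[G^2\mid\theta_h,\theta_v]\le\rho^2+(\rho')^2$.

Since $a_p=\omega_p^hz_p^v$,
\[
\xi-a_p=-\omega_p^h+\sum_{q\in P(W)\setminus\{p\}}\omega_q(z_q-1).
\]
By (F2), the terms of the sum depend on the shifts of distinct columns other than $v$. So
$\xi-a_p$ has conditional mean $-\omega_p^h$ and conditional second moment at most
$(\omega_p^h)^2+3\sum_{q\ne p}\omega_q^2\le u^2$. In the same way, $\xi'-a_p$ depends on
the shifts of rows other than $h$, has conditional mean $-\omega_p^v$, and has conditional
second moment at most $(u')^2$. The two variables are conditionally independent, and
therefore
\[
\E[G^2\mid\theta_h,\theta_v]
\le\frac{81}{256}\Bigl((\lambda u)^2+(\lambda'u')^2
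-2\lambda\lambda'\omega_p^h\omega_p^v\Bigr)
\le\rho^2+(\rho')^2 .\qedhere
\]
\end{proof}

Next, give each light point $p$ on a line $\ell$ the \emph{budget}
\[
b_p^\ell:=\frac9{16}\,\omega_p^\ell+2(\omega_p^\ell)^2 .
\]
We show that every point can pay its own charge, and that the unused budgets in an active
window pay for its deficit.

\begin{lemma}
\label{lem:budget}
Fix the shift of a line $\ell$, and let $W$ be a window of $\ell$.
\begin{enumerate}
\item[(i)] For every $p\in P(W)$, we have $\E_\ell[c_{W,p}]\le b_p^\ell$.
\item[(ii)] If $W$ is active, then
$\E_\ell\bigl[R_W+\sum_{p\in P(W)}c_{W,p}\bigr]\le\sum_{p\in P(W)}b_p^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $W$.

(i) Let $\beta=15/16$. The inequality $Y^+\le(Y+\beta)^2/(4\beta)$ and
\eqref{eq:request} give $\E_\ell[Y^+]\le\frac{15}{16}+\frac4{15}\rho^2$. When the variables
$z_q$ with $q\ne p$ are fixed, $Y^+$ is a nonincreasing function of $z_p$, so its
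covariance with $z_p$ is at most $0$. By independence,
$\E_\ell[z_pY^+]\le\E_\ell[z_p]\,\E_\ell[Y^+]=\E_\ell[Y^+]$. Using also
$\E_\ell[a_p]=\omega_p$ and $\E_\ell[a_p^2]\le4\omega_p^2$, we obtain
\[
\E_\ell[c_{W,p}]
\le\omega_p\Bigl(\frac{15}{32}+\frac2{15}\rho^2+\frac1{32}+\rho^2\Bigr)+\frac98\omega_p^2
=\omega_p\Bigl(\frac12+\frac{17}{15}\rho^2\Bigr)+\frac98\omega_p^2 .
\]
Since $\frac{17}{15}\rho^2\le\frac{255}{4096}<\frac1{16}$, this is at most $b_p^\ell$.

(ii) Let $m=\lambda u=\min\{u,5/12\}$ and $d=(1-\lambda)u$, so that $u=m+d$ and
$\rho=\frac9{16}m$. By \eqref{eq:active}, the total budget is $\frac9{16}+\frac23u^2$.

Put $X=(1+\xi)Y^+=\sum_pa_pY^+$. Then
\[
R+\frac12\sum_pa_pY^+=(1-X)^++\frac X2=\frac12+\frac{|1-X|}{2}
\le\frac12+\frac{|1-(1+\xi)Y|}{2}.
\]
The last step is an equality if $Y\ge0$. If $Y<0$, it holds because $X=0$ and
$(1+\xi)Y\le0$. Expanding the definition of $Y$ gives the identity
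\[
1-(1+\xi)Y=\frac{(1-3\lambda\xi)^2}{16}-(1-\lambda)\xi Y .
\]
By \eqref{eq:request}, $\E_\ell[Y^2]\le(15/16)^2+(15/64)^2<1$. The Cauchy--Schwarz
inequality then gives $\E_\ell|\xi Y|\le u$, and so
\[
\E_\ell\bigl|1-(1+\xi)Y\bigr|\le\frac{1+9m^2}{16}+d .
\]
For the other terms of the charges, we use $\sum_p\E_\ell[a_p]=1$ and
$\sum_p\E_\ell[a_p^2]\le\frac43u^2$. Altogether,
\begin{align*}
\E_\ell\Bigl[R+\sum_pc_{W,p}\Bigr]
&\le\frac12+\frac{1+9m^2}{32}+\frac d2+\frac1{32}+\frac{81}{256}m^2+\frac38du\\
&=\frac9{16}+\frac{153}{256}m^2+\frac d2+\frac38d(m+d).
\end{align*}
If $d=0$, this is within the total budget because $\frac{153}{256}<\frac23$. If $d>0$, then
$m=5/12$, and the total budget minus this bound equals
\[
\frac{53}{768}\cdot\frac{25}{144}-\frac{29}{288}d+\frac7{24}d^2
\ \ge\ \frac{1325}{110592}-\frac67\Bigl(\frac{29}{288}\Bigr)^2
\ >\ 0.011-0.009\ >\ 0 .\qedhere
\]
\end{proof}

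\begin{proof}[Proof of Lemma~\ref{lem:windows}]
Start with $y=\bar y$. For an active window $W$ of $\ell$ and $p\in P(W)$, let
$g_p=b_p^\ell-\E_\ell[c_{W,p}]$. These numbers depend only on $\theta_\ell$. By
Lemma~\ref{lem:budget}, they are nonnegative and their sum is at least $\E_\ell[R_W]$. Add
a total mass of $R_W$ to the coordinates of $y$ in $P(W)$, in proportion to the $g_p$. If
all $g_p$ vanish, then $\E_\ell[R_W]=0$ and we use equal proportions. Doing this for all
active windows makes $y$ a fractional cover.

Let $p$ be light and meet a window $W$ of $\ell$. Given $\theta_\ell$, the expected value of
$c_{W,p}$ plus the mass that $W$ adds to $y_p$ is at most $b_p^\ell$. For active $W$ this
follows from the choice of proportions, and for inactive $W$ it is
Lemma~\ref{lem:budget}(i). Let $h$ and $v$ be the row and column of $p$. By
\eqref{eq:moments}, $\E[\omega_p^\ell]=\frac54x_p$ and
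$\E[(\omega_p^\ell)^2]\le\frac{25}4x_p^2$ for $\ell\in\{h,v\}$. Lemma~\ref{lem:split} now
gives
\[
\E[y_p]\le\E[b_p^h]+\E[b_p^v]
\le2\Bigl(\frac9{16}\cdot\frac54x_p+2\cdot\frac{25}{4}x_p^2\Bigr)
=\frac{45}{32}x_p+25x_p^2 .
\]
A heavy point has $x_p>3/5$, so its cost $w(p)$ is at most $25w(p)x_p^2$. The claim follows
from Lemma~\ref{lem:cover}.
\end{proof}

\MainResult*
\begin{proof}
Run \Repair{} and $\Windows(1/5)$ on an optimal LP solution, and return the lighter output.
Its weight is at most $86/87$ times the first weight plus $1/87$ times the second. By
Theorem~\ref{thm:repair} and Lemma~\ref{lem:windows},
\[
\E[\cost(\text{output})]
\le\frac1{87}\Bigl(\frac{86e}{e-1}+\frac{45}{32}\Bigr)\LP
+\frac1{87}\Bigl(25-\frac{43}{e-1}\Bigr)\Lambda .
\]
The coefficient of $\Lambda$ is negative, since $e-1<1.72=43/25$. For the coefficient of
$\LP$, we use $e/(e-1)<1.582$ and
\[
86\cdot1.582+\frac{45}{32}=137.45825<137.46=87\cdot1.58 .
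\]
Thus the expected weight is at most $1.58\,\LP\le1.58\,\OPT$. Every outcome is a hitting
set, so also $\OPT\le1.58\,\LP$.
\end{proof}

\subsection{Horizontal Segments and Vertical Lines}
\label{sec:lines}
When $\cV$ consists of lines, each column carries at most one constraint, and only the rows
need windows. We use the following inequality, proved in Appendix~\ref{app:product}.

\begin{restatable}{lemma}{ProductBound}
\label{lem:product}
If $r_1,\dots,r_k\ge0$ and $\sum_ir_i=1$, then
$\prod_i(1-r_i)\le\frac1e\sum_i\bigl(r_i-r_i^2/2\bigr)$.
\end{restatable}

\LineResult*
\begin{proof}
For each line $v\in\cV$, choose numbers $r_p\in[0,x_p]$ for $p\in P\cap v$ with
$\sum_pr_p=1$.

First run \Repair. Phase~I misses $v$ with probability at most $\prod_p(1-r_p)$, and then
Phase~II buys a cheapest point of $v$. The function $t-t^2/2$ is nonnegative and increasing
on $[0,1]$. By Lemma~\ref{lem:product}, the expected repair cost of $v$ is thus at most
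$\frac1e\sum_{p\in P\cap v}w(p)(x_p-x_p^2/2)$. The first solution has expected weight at
most
\begin{equation}
\label{eq:line1}
\Bigl(1+\frac1e\Bigr)\LP-\frac{\Lambda}{2e}.
\end{equation}

For the second solution, lay windows with $\delta=1/6$ on the rows only. Take all heavy
points. Add a minimum-weight set of light points that covers the active windows and the
lines of $\cV$ without a heavy point. A light point belongs to at most one window and one
line of $\cV$, so the proof of Lemma~\ref{lem:cover} applies to this instance as well.

To build a fractional cover, start with $y_p=\omega_p^{h(p)}=\frac65x_pz_p^{h(p)}$, where
$h(p)$ is the row of $p$. This covers all active windows, and $\E[y_p]=1.2x_p$. A line
$v\in\cV$ without a heavy point receives mass at least
$S=\frac65\sum_{p\in P\cap v}r_pz_p^{h(p)}$. By (F2) and \eqref{eq:moments}, $\E[S]=1.2$
and $\Var(S)\le1.44\cdot4\sum_pr_p^2$. We also have $(1-S)^+\le\frac12(S-\frac32)^2$,
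because $\frac12(S-\frac32)^2-(1-S)=\frac12(S-\frac12)^2$. Hence
\[
\E[(1-S)^+]\le\frac{0.09+\Var(S)}2\le\sum_{p\in P\cap v}\bigl(0.045\,r_p+2.88\,r_p^2\bigr).
\]
Add $(1-S)^+$ to the value of a cheapest point of $v$. This covers $v$ at an expected cost
of at most $\sum_{p\in P\cap v}w(p)(0.045x_p+2.88x_p^2)$. A heavy point has $x_p>2/3$, and
so $2.88x_p^2>1$. The second solution therefore has expected weight at most
\begin{equation}
\label{eq:line2}
1.245\,\LP+2.88\,\Lambda .
\end{equation}

Return the lighter solution, and average \eqref{eq:line1} and \eqref{eq:line2} with weights
$0.94$ and $0.06$. The coefficient of $\Lambda$ is $0.1728-0.47/e<0$. The coefficient of
$\LP$ is $0.94(1+1/e)+0.0747<1.361$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Rounding one orientation and repairing the other gains on points of large LP value, while
hitting random windows gains on points of small LP value. Both effects are measured by
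$\sum_pw(p)x_p^2$, and together they give a $1.58$-approximation for arbitrary weights.

The main open problem is the exact integrality gap. By~\cite{RSY} and
Theorem~\ref{thm:main}, it lies between $5/4$ and $1.58$. We do not expect the upper bound
to be tight, since the analysis of the windows uses only two moments.
Theorem~\ref{thm:small} shows that any instance with a gap bounded away from $1$ must have
some LP value bounded away from $0$. It would also be interesting to find the correct
dependence on $\eta$ in that theorem.

\begin{thebibliography}{9}

\bibitem{Strips}
G.~Aloupis, J.~Cardinal, S.~Collette, S.~Imahori, M.~Korman, S.~Langerman, O.~Schwartz,
S.~Smorodinsky, and P.~Taslakian.
Colorful strips.
\emph{Graphs and Combinatorics}, 27, 2011. arXiv:0904.2115.

\bibitem{EGR}
K.~Elbassioni, R.~Gajjala, and S.~Ray.
Tight approximation thresholds for geometric stabbing.
arXiv:2607.28062, 2026.

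\bibitem{ER}
K.~Elbassioni and S.~Ray.
Threshold rounding for the standard LP relaxation of some geometric stabbing problems.
arXiv:2106.12385, 2021.

\bibitem{Fekete}
S.~P. Fekete, K.~Huang, J.~S.~B. Mitchell, O.~Parekh, and C.~A. Phillips.
Geometric hitting set for segments of few orientations.
\emph{Theory of Computing Systems}, 62(2):268--303, 2018.

\bibitem{KS}
S.~Kovaleva and F.~C.~R. Spieksma.
Approximation algorithms for rectangle stabbing and interval stabbing problems.
\emph{SIAM Journal on Discrete Mathematics}, 20(3):748--768, 2006.

\bibitem{RSY}
R.~Raman, S.~Sarkar, and J.~Yadav.
Hitting axis-parallel segments with weighted points.
In \emph{APPROX/RANDOM 2026}, LIPIcs, article~14, 2026.
Appendix references are to arXiv:2605.14499.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\appendix

\section{Deferred Proof of the Product Bound}
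\label{app:product}
\ProductBound*
\begin{proof}
Let $\sigma=\sum_ir_i^2\le1$. The right-hand side equals $(1-\sigma/2)/e$. If some $r_i$
equals $1$, the product is zero and there is nothing to prove. Otherwise, Jensen's
inequality with weights $r_i$ gives $\sum_ir_i^{j+1}\ge\sigma^j$ for all $j\ge1$. Since
$j+1\le j2^j$,
\[
\ln\prod_i(1-r_i)
=-1-\sum_{j\ge1}\frac{\sum_ir_i^{j+1}}{j+1}
\le-1-\sum_{j\ge1}\frac{\sigma^j}{j2^j}
=-1+\ln\Bigl(1-\frac\sigma2\Bigr).\qedhere
\]
\end{proof}

\end{document}
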